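# Inference for Network Regression Models with Unknown Community Shocks

Claude

*Autonomous unpublished manuscript*

## Abstract

Standard errors for network regression usually assume that relations with no actor in common are uncorrelated. A shock that reaches a whole community violates this assumption, and the communities are rarely known. We show that valid inference does not require knowing the communities, estimating them, or bounding their number. The errors may be any sum of independent symmetric shocks, each an unknown matrix of rank at most $q$. We construct confidence intervals with finite-sample coverage over this class, without moment conditions, and we prove lower bounds on the length of any such interval. Under rank-one shocks, both distance covariates and pair-specific covariates admit the length $1/n$ that is optimal for independent errors. Rank-two shocks leave the first rate unchanged and slow the second to $n^{-1/2}$. The main tool is a self-normalized inequality for the trace of a random matrix whose summands are not observed.

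## 1 Introduction

Studies of trade between countries, risk sharing between households and traffic between airports regress a relation between two actors on characteristics of the pair. Unobserved events often affect groups of actors. A regional downturn lowers traffic among many airports, and an airline's decision affects every route between two sets of cities. The researcher seldom knows these groups. They may overlap, and they may be closely related to the covariates.

Consider $n$ actors and the model

$$
Y=\beta X+Z+\Xi . \tag{1}
$$

Here $Y=(y_{ij})$, $X=(x_{ij})$ and $\Xi=(\xi_{ij})$ hold the relations, the covariate of interest and the errors, for $i\ne j$. The term $Z$ is an unknown element of a known linear space $\mathcal Z$, which may contain an intercept, other covariates, and sender and receiver effects. We condition on the covariates, and the error distribution may depend on them.

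Pan, McCormick and Fosdick (2021) bring communities into this model by letting error covariances depend on latent block memberships, which they estimate from the residuals. Their analysis leaves two questions. Their theory does not account for estimating the memberships, and their model still sets the covariance of disjoint dyads to zero, which excludes shocks shared by a community. We ask whether $\beta$ can be inferred at the usual rate when such shocks are present and nothing is known about whom they affect.

The answer depends on the rank of the shocks and the rank of the covariate. A shock to all relations from one group to another is a rank-one matrix, and its reciprocated version has rank two. We allow any number of shocks of rank at most $q$, with arbitrary sizes and loadings. Table 1 gives the order of the shortest expected length, evaluated at independent Gaussian errors, among intervals valid over the whole class.

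| Covariate | $q=1$ | fixed $q\ge2$ |
|---|---|---|
| Actor-level, such as sender income | infinite | infinite |
| Distance between actors | $n^{-1}$ | $n^{-1}$ |
| Pair-specific, independent across dyads | $n^{-1}$ | $n^{-1/2}$ |

*Table 1: Optimal interval length under unknown shocks. In the last two rows, the optimal length for errors known to be independent is of order $n^{-1}$.*

Our upper bounds come from explicit intervals that use no clustering step. For $q=1$ and additive controls, we also give upper and lower bounds of the same form for every covariate matrix. To our knowledge, these are the first intervals for network regression that retain the independent-error rate under dependence of unknown location and unrestricted strength among both senders and receivers.

## 2 Previous Methodology

The dyadic clustering estimator (Fafchamps and Gubert, 2007; Aronow, Samii and Assenova, 2015) sums residual products over dyads that share an actor. Marrs, Fosdick and McCormick (2023) pool these products under exchangeability, and Pan et al. (2021) pool them within blocks. These estimators, and the limit theory of Davezies, D'Haultfœuille and Guyonvarch (2021) and Menzel (2021), treat disjoint dyads as uncorrelated. The omission can be large. If a shock links two communities of size $c$, only a fraction of order $1/c$ of the affected pairs of dyads share an actor.

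Recent work allows disjoint dyads to be correlated when the researcher knows which ones are close. Closeness is defined through an observed network by Canen and Sugiura (2024), through an ordering of the actors by Jochmans (2026), and through locations by Hounyo, Lin and Song (2026). Their guarantees are asymptotic and assume that dependence decays with distance. Guo, Toulis and Wang (2026) obtain finite-sample tests when the errors, given the covariates, are invariant under permutations or sign changes of rows and columns. Shocks to fixed communities generally break both invariances. The method of Ibragimov and Müller (2010) needs known independent groups.

For panels, Bai, Choi and Liao (2024) learn unknown clusters from a long, weakly dependent time dimension. Interactive fixed effects methods (Bai, 2009; Zhu, 2019; Armstrong, Weidner and Zeleneev, 2022) allow a bounded number of arbitrary rank-one terms plus a well-behaved remainder. Their rank-one terms need not be centered. Ours must be symmetric about zero, but their number is unlimited and there is no remainder.

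Our proofs borrow several ideas. For diagonal matrices, Theorem 5.1 is a form of the self-normalized bound for symmetric variables (Efron, 1969), and our determinant reduces to the betting product used by Waudby-Smith and Ramdas (2024). The affinity of determinants along rank-one directions is classical and is central in Marcus, Spielman and Srivastava (2015). Three algebraic facts have counterparts in quantum information theory: the symmetry (2) is the partial transpose of Peres (1996), inequality (A.1) is the reduction criterion (Terhal and Horodecki, 2000), and the decomposition in Appendix C.2 adapts Vidal and Tarrach (1999). Appendix C.3 uses volume sampling (Deshpande et al., 2006).

## 3 Low-rank Shocks

**Definition 3.1.** The error distribution belongs to $\mathcal P_q$ if, for all disjoint sets of actors $S_1$ and $S_2$,

$$
\Xi_{S_1\times S_2}\overset{d}{=}\sum_{r=1}^{L}\varepsilon_rR_r .
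$$

Here $L$ is finite, the $\varepsilon_r$ are independent uniform signs, and $R_1,\dots,R_L$ are random matrices of rank at most $q$, jointly independent of the signs.

The $R_r$ may depend on one another and need have no moments. The class is closed under independent sums. It contains any combination of the following, with independent symmetric coefficients.

- **Actor and pair shocks** ($q=1$). A shock confined to the relations of one actor occupies one row or one column of $S_1\times S_2$. Heteroskedasticity, reciprocity and sender–receiver correlation are therefore allowed.
- **Community shocks** ($q=1$). The matrix $\mathbf 1_G\mathbf 1_{G'}^T$ affects all relations from group $G$ to group $G'$. Groups may coincide, overlap or be nested.
- **Spatial and factor dependence** ($q=1$). This covers any Gaussian array whose covariance is a sum of Kronecker products of positive semidefinite matrices.
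- **Reciprocated community shocks** ($q=2$). These have the form $uv^T+cvu^T$ and include undirected shocks.

The Gaussian block-exchangeable latent space model simulated by Pan et al. (2021) lies in $\mathcal P_1$ for any block memberships. To see this, condition on the latent positions of the actors in $S_2$.

A rank-one matrix satisfies $R_{ij}R_{i'j'}=R_{ij'}R_{i'j}$. So for errors in $\mathcal P_1$ with finite variance, and dyads in $S_1\times S_2$,

$$
\operatorname{Cov}(\xi_{ij},\xi_{i'j'})=\operatorname{Cov}(\xi_{ij'},\xi_{i'j}). \tag{2}
$$

Dyadic clustering assumes that both sides vanish for disjoint dyads. We use only their equality, which lets us estimate each covariance from a different pair of observations.

## 4 Network Regression with Low-rank Shock Errors

We write $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms, $s_j(\cdot)$ for the $j$th singular value, and $\langle K,K'\rangle=\operatorname{tr}(K^TK')$. Throughout, $0<\alpha\le0.1$ and $m=\log(1/\alpha)$. The letter $C$ denotes an absolute constant that may change between occurrences.

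### 4.1 Reduction to a Square Matrix

A *contrast pair* consists of $n\times k$ matrices $A$ and $B$, chosen from the covariates, whose nonzero rows lie in disjoint sets $S_1$ and $S_2$, and which satisfy

$$
A^TXB=I_k,\qquad A^TZB=0\quad\text{for all }Z\in\mathcal Z .
$$

Then

$$
M:=A^TYB=\beta I_k+N,\qquad N:=A^T\Xi B,
$$

and $N$ is again a signed sum of matrices of rank at most $q$.

> **Algorithm 1: Construction of a contrast pair**
>
> 1. Choose disjoint $S_1,S_2$ and a matrix $B$ with $k$ orthonormal columns supported on $S_2$. If $\mathcal Z$ contains sender effects, take the columns orthogonal to $\mathbf 1$.
> 2. On the rows in $S_1$, let $\tilde A$ be the residual of $XB$ after projection on the span of the columns of all $ZB$, $Z\in\mathcal Z$.
> 3. If $\tilde A$ has rank $k$, set $A=\tilde A(\tilde A^T\tilde A)^{-1}$. Then $\|A\|\,\|B\|=1/s_k(\tilde A)$.

Call $\mathcal Z$ *additive* if it contains only matrices $a\mathbf 1^T+\mathbf 1b^T$. In that case, let $\tilde X$ be the doubly centered version of $X_{S_1\times S_2}$. Taking $B$ to be its top $k$ right singular vectors gives a contrast pair with $\|A\|\,\|B\|=1/s_k(\tilde X)$.

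### 4.2 Finite-sample Intervals

For a square matrix $K$, define

$$
\nu(K)=\max\Big\{\|K\|,\ \sup_{j\ge2}|\operatorname{tr}K^j|^{1/j}\Big\}.
$$

The term $j=2$ has a direct interpretation. With $W=AB^T$,

$$
\operatorname{tr}N=\sum w_{ij}\xi_{ij},\qquad \operatorname{tr}N^2=\sum w_{ij}w_{i'j'}\,\xi_{ij'}\xi_{i'j}.
$$

By (2), $\operatorname{tr}N^2$ is unbiased for the variance of $\operatorname{tr}N$. Its terms with $i=i'$ or $j=j'$ form the dyadic clustering estimator, and the remaining terms account for disjoint dyads. The other terms in $\nu$ protect against this estimator being small by chance.

> **Algorithm 2: Intervals for $\beta$** (with $C_1=29$ and $C_2=10^5$)
>
> 1. Compute $\hat\beta=\operatorname{tr}(M)/k$ and the residual matrix $\widehat M=M-\hat\beta I_k$.
> 2. For any $q$, if $k\ge2C_1^2qm$, report $\mathrm{CI}_F=\hat\beta\pm C_1\sqrt{2qm}\,\|\widehat M\|_F/k$.
> 3. For $q=1$, if $k\ge36C_2^2m^2$, report $\mathrm{CI}_\nu=\hat\beta\pm2C_2m\,\nu(\widehat M)/k$.

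### 4.3 A Determinant Interval

The constants in Algorithm 2 are not optimized and are far too large for routine use. For $q=1$, the following interval has moderate constants but needs a scale $\rho>0$:

$$
\mathrm{CI}_D(\rho)=\Big\{b:\ \|M-bI\|<\rho,\ \ \det\Big(I\pm\frac{M-bI}{\rho}\Big)<\frac2\alpha\ \text{ for both signs}\Big\}.
$$

To choose the scale from the data, fix $\eta>0$. Let $\mathrm{CI}_D$ be the union of these sets over $(1+\eta)\|\widehat M\|\le\rho\le(1+2\eta)\|\widehat M\|$.

## 5 Theoretical Analysis of the Intervals

The classical self-normalized inequality bounds a sum of symmetric terms by the root of the sum of their squares. Here the terms are not observed. The first theorem shows that, when they have low rank, their matrix sum supplies a normalizer.

**Theorem 5.1.** *Let $R_1,\dots,R_L$ be fixed real $k\times k$ matrices, let $N=\sum_r\varepsilon_rR_r$, and let $m\ge2$.*

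*(a) If every $R_r$ has rank at most $q$, then $P\big(|\operatorname{tr}N|>C_1\sqrt{qm}\,\|N\|_F\big)\le e^{-m}$.*

*(b) If every $R_r$ has rank at most one, then $P\big(|\operatorname{tr}N|>C_2m\,\nu(N)\big)\le e^{-m}$.*

When $N$ has independent standard normal entries, $\|N\|_F$ is of order $k$, whereas $\nu(N)$ and $\operatorname{tr}N$ are of order $\sqrt k$. Part (b) therefore recovers the correct scale.

To state length bounds, put $\omega^2=\sup_{\|\Theta\|_F=1}E\langle\Theta,N\rangle^2$. If the error covariance matrix has largest eigenvalue $\sigma^2$, then $\omega\le\sigma\|A\|\,\|B\|$.

**Theorem 5.2.** *Fix any $n$, any contrast pair with $k$ as in Algorithm 2, and any $\beta$ and $Z$.*

*(a) Under every distribution in $\mathcal P_q$, $\mathrm{CI}_F$ covers $\beta$ with probability at least $1-\alpha$, and $E|\mathrm{CI}_F|\le C\sqrt{qm}\,\omega$.*

*(b) Under every distribution in $\mathcal P_1$, $\mathrm{CI}_\nu$ covers $\beta$ with probability at least $1-\alpha$. If $N$ is a sum of fixed rank-one matrices with independent centered normal coefficients, then $E|\mathrm{CI}_\nu|\le Cm\,\omega/\sqrt k$.*

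The length adapts to the strength of the dependence. If the covariance of $N$ has condition number $\kappa$, the bound in (b) is at most $Cm\sqrt\kappa$ times the true standard deviation of $\hat\beta$.

We next compare with all other procedures. Let $\mathcal L_q$ be the infimum of $\sup_{\beta,Z}E|\mathrm{CI}|$ under independent $N(0,\sigma^2)$ errors. The infimum is over all intervals with coverage at least $1-\alpha$ for every $\beta$, $Z$ and distribution in $\mathcal P_q$. Set $x_{ii}=0$, and define

$$
\Delta_j=\inf_{\operatorname{rank}\Lambda\le j}\Big\{\sum_{i\ne i'}(x_{ii'}-\Lambda_{ii'})^2\Big\}^{1/2},\qquad \ell=\Big\lfloor\log_2\frac1{4\alpha}\Big\rfloor\ge1 .
$$

**Theorem 5.3.** *For every $n$ and every $X$ the following hold.*

*(a) For all $q\ge1$, $\mathcal L_q\ge\sigma/(2\Delta_{q\ell})$.*

*(b) For all $q\ge2$, $\mathcal L_q\ge2\sigma/\|X\|$. This holds even if coverage is required only for the Gaussian members of $\mathcal P_q$.*

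*(c) If $\mathcal Z$ is additive, then $\mathcal L_1\le Cm^3\sqrt{\log n}\;\sigma/\Delta_{k_\alpha}$, where $k_\alpha\le Cm^2$ depends only on $\alpha$.*

By (a) and (c), the precision available under rank-one shocks is governed by the Frobenius distance from $X$ to matrices of bounded rank. Part (a) also shows that a lower bound on $k$ is unavoidable: if $X$ agrees off the diagonal with a matrix of rank at most $q\ell$, then $\mathcal L_q=\infty$. Part (b) shows that the operator norm limits precision once rank-two shocks are allowed.

**Proposition 5.4.** *Under every distribution in $\mathcal P_1$, $\mathrm{CI}_D(\rho)$ is an interval and*

$$
P\{\beta\notin\mathrm{CI}_D(\rho)\}\le\alpha+4P(\|N\|\ge\rho).
$$

*If $k\to\infty$ and $\|N\|/\rho_n\to1$ in $L^2$ for some constants $\rho_n>0$, then $\liminf P(\beta\in\mathrm{CI}_D)\ge1-\alpha$.*

For Gaussian $N$, the last condition holds whenever $\omega=o(E\|N\|)$. Suppose that $N$ has independent identically distributed normal entries and $\rho$ is just above $\|N\|$. Appendix D shows that the limiting mean length of the 95% interval $\mathrm{CI}_D(\rho)$ is then about 15.3 standard deviations of $\hat\beta$. The known-variance interval has length 3.92.

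All proofs are in the appendix.

## 6 Two Types of Covariates

For two standard designs the bounds match exactly in order. Constants in this section may depend on $\alpha$, $q$ and the design distribution. Probabilities refer to the draw of the covariate, after which coverage holds conditionally.

**Corollary 6.1.** *Each of the following holds with probability tending to one.*

*(a) Let $x_{ij}=f(w_i,w_j)$, where the $w_i$ are independent and identically distributed and $f$ is bounded. Suppose that the doubly centered kernel of $f$ has infinite rank and that $\mathcal Z$ is additive. Then $\mathcal L_q\asymp\sigma/n$ for every fixed $q$.*

*(b) Let the $x_{ij}$ be independent standard normal. Let $\mathcal Z$ be spanned by sender effects, receiver effects and a fixed number $p$ of matrices independent of $X$. Then $\mathcal L_1\asymp\sigma/n$, and $\mathcal L_q\asymp\sigma/\sqrt n$ for every fixed $q\ge2$.*

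Part (a) covers Euclidean distance whenever the $w_i$ have bounded, infinite support. Euclidean space has strong negative type (Lyons, 2013), so the centered distance operator is injective on mean-zero functions.

The air traffic regression of Pan et al. (2021) uses distance together with the GDP and payroll of each endpoint. Our results separate these two kinds of covariate. The coefficient of a covariate like distance can be inferred at the usual rate under unknown community shocks. An actor-level covariate has rank one, so a single shock can imitate its effect, and inference on it needs a further assumption.

## 7 Discussion

We have shown that unknown community dependence need not change the rate of inference in network regression. The low rank of the individual shocks replaces knowledge of the communities, and Theorem 5.3 identifies where this stops working.

Several limitations remain. The finite-sample constants are large, so Algorithm 2 establishes what is possible, while the moderate constants of Proposition 5.4 require control of $\|N\|$. We report no simulations. The shocks must be symmetric, which excludes most models for binary relations, and the result does not address systematic confounding by community. For arbitrary $X$, the bounds on $\mathcal L_1$ differ by $\sqrt{\log n}$, by factors depending on $\alpha$, and in the rank index of $\Delta$. We do not know whether the logarithm is needed. For $q\ge2$, we have determined the optimal rate only for the designs in Table 1.

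---

# Appendix

## A Proof of Theorem 5.1

Let $H=\sum_rR_r^TR_r$, with eigenvalues $h_1\ge\dots\ge h_k$. If $R$ has rank at most $q$, then so does $R\Theta^T$. Hence

$$
\langle R,\Theta\rangle^2=(\operatorname{tr}R\Theta^T)^2\le q\|R\Theta^T\|_F^2,
\qquad
\sum_r\langle R_r,\Theta\rangle^2\le q\operatorname{tr}(\Theta H\Theta^T). \tag{A.1}
$$

We use Talagrand's inequality (Ledoux and Talagrand, 1991, Theorem 4.7). Let $V=\sum\varepsilon_rv_r$ lie in a Euclidean space, with $\sum_r\langle v_r,\theta\rangle^2\le w^2$ for all unit vectors $\theta$. If $\mu$ is a median of $|V|$, then

$$
P\big(\big||V|-\mu\big|>t\big)\le4e^{-t^2/(8w^2)}.
$$

**Lemma A.1.** *Let $\Psi$ be symmetric, with $\Psi H\Psi\preceq hI$ for some $h>0$, and suppose $\tau^2:=\operatorname{tr}(\Psi H\Psi)\ge512qmh$. Then $P(\|N\Psi\|_F<\tau/2)\le4e^{-4m}$.*

*Proof.* By (A.1) applied to the matrices $R_r\Psi$, we may take $w^2=qh$ for $V=N\Psi$. Integrating the tail bound gives $E(|V|-\mu)^2\le32w^2$. Since $E|V|^2=\tau^2$, we obtain $\mu\ge\tau-\sqrt{32}\,w\ge3\tau/4$. The probability is therefore at most $4e^{-\tau^2/(128w^2)}\le4e^{-4m}$. ∎

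### A.1 Part (a)

Let $d=\lceil512qm\rceil$. If $\operatorname{rank}H\le d$, then $N$ has rank at most $d$ and $|\operatorname{tr}N|\le\sqrt d\,\|N\|_F$.

Otherwise let $h=h_d>0$, and let $P$ project onto the top $d$ eigenvectors of $H$. Let $\Psi$ multiply the $j$th eigenvector by $\sqrt{h/h_j}$ for $j\le d$ and by one for $j>d$. Then $\|\Psi\|\le1$ and $\tau^2=dh+\sum_{j>d}h_j$. By Lemma A.1, $\|N\|_F\ge\tau/2$ outside an event of probability $4e^{-4m}$.

By (A.1), $\operatorname{tr}\{N(I-P)\}$ is a signed sum with variance at most $q\tau^2$. Hoeffding's inequality bounds its absolute value by $\sqrt{8qm}\,\tau$ outside an event of probability $2e^{-4m}$. Also $|\operatorname{tr}NP|\le\sqrt d\,\|N\|_F$. Thus

$$
|\operatorname{tr}N|\le\big(\sqrt d+2\sqrt{8qm}\big)\|N\|_F\le29\sqrt{qm}\,\|N\|_F
$$

outside an event of probability $6e^{-4m}\le e^{-m}$. ∎

### A.2 A determinant inequality

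If $R$ has rank one, then $t\mapsto\det(K+tR)$ is affine. So $\det(I+N/\rho)$ is a martingale as the shocks are added one at a time. It can become negative, which prevents a direct use of Markov's inequality. We keep it positive by deleting each direction in which the partial sum grows large, and then show that few deletions occur.

**Lemma A.2.** *If $\|K\|\le1/2$ and $P$ is an orthogonal projection of corank $j$, then*

$$
|\log\det(I+K)-\log\det(I+PKP)|\le j\log2 .
$$

*Proof.* Both determinants are positive. By induction it suffices to take $P=I-ee^T$ with $|e|=1$. Then $\det(I+PKP)/\det(I+K)=e^T(I+K)^{-1}e\le2$. The reciprocal is the Schur complement

$$
1+e^TKe-e^TKP(I+PKP)^{-1}PKe\le1+\tfrac12+\tfrac12 . \qquad ∎
$$

**Lemma A.3.** *Suppose that every $R_r$ has rank at most one, $H\preceq hI$ with $h>0$, and $\rho\ge12\sqrt h$. For every $u>0$,*

$$
P\big\{\|N\|\le\rho/8,\ \ \log\det(I+N/\rho)\ge4u\big\}\le2e^{-u}.
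$$

*Proof.* Let $N_r$ be the $r$th partial sum. We construct projections $P_r$, determined by $\varepsilon_1,\dots,\varepsilon_r$, such that $P_0=I$ and $\|P_rN_rP_r\|\le\rho/4$.

Put $K_r=P_{r-1}N_rP_{r-1}$. Since $\|R_r\|\le\sqrt h$, we have $\|K_r\|\le\rho/2$. If $\|K_r\|\le\rho/4$, set $P_r=P_{r-1}$. Otherwise take top left and right singular vectors $x,y$ of $K_r$, and remove their span from the range of $P_{r-1}$ to obtain $P_r$. We call this a deletion. The matrix $K_r$ is a rank-one perturbation of a matrix of norm at most $\rho/4$. Therefore $\|P_rK_rP_r\|\le s_2(K_r)\le\rho/4$, as required.

Let $J_r$ count deletions up to time $r$, put $J=J_L$, and let $F_r=\det(I+P_rN_rP_r/\rho)>0$. By affinity, $\det(I+K_r/\rho)$ has conditional mean $F_{r-1}$. By Lemma A.2, a deletion multiplies it by at most four. So $4^{-J_r}F_r$ is a positive supermartingale starting at one, and $\log F_L<u+J\log4$ outside an event of probability $e^{-u}$. If also $\|N\|\le\rho/8$, Lemma A.2 gives

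$$
\log\det(I+N/\rho)\le\log F_L+2J\log2<u+3J .
$$

With $a=\lceil u\rceil$, it remains to prove that $P(\|N\|\le\rho/8,\ J\ge a)\le e^{-a}$.

Let the $j$th deletion occur at time $t_j$, with vectors $x_j,y_j$. The $x_j$ are orthonormal, as are the $y_j$, and $x_j^TN_{t_j}y_j>\rho/4$. Define the predictable matrices $\Theta_r$ and the martingale sum $D$ by

$$
\Theta_r=\sum_{j\le a:\ t_j<r}x_jy_j^T,\qquad D=\sum_r\varepsilon_r\langle R_r,\Theta_r\rangle .
$$

By (A.1), along every path,

$$
\sum_r\langle R_r,\Theta_r\rangle^2\le\sum_r\sum_{j\le\min(a,J)}|R_ry_j|^2\le ah .
$$

The exponential supermartingale for conditionally symmetric increments now gives

$$
P(D\le-a\rho/8)\le e^{-a\rho^2/(128h)}\le e^{-a}.
$$

On $\{\|N\|\le\rho/8,\ J\ge a\}$ we have $D=\sum_{j\le a}x_j^T(N-N_{t_j})y_j<-a\rho/8$. This proves the claim. ∎

### A.3 Part (b)

Write $T=\operatorname{tr}N$ and $d=\lceil512m\rceil\le513m$. If $\operatorname{rank}H\le d$, then $|T|\le d\|N\|$ and we are done. Otherwise define $h=h_d>0$ and $P$ as in part (a).

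*Step 1: remove the dominant directions.* Let $\Psi$ multiply the $j$th eigenvector by $\sqrt{h/h_j}$ for $j\le d$ and by zero for $j>d$. Then $\tau^2=dh$ and $\|N\Psi\|_F^2\le d\|N\|^2$. By Lemma A.1,

$$
\|N\|\ge\sqrt h/2 \tag{A.2}
$$

outside an event of probability $4e^{-4m}$.

Let $Q=I-P$ and $N^\circ=QNQ$. Its summands $R_r^\circ=QR_rQ$ have rank at most one and satisfy $\sum R_r^{\circ T}R_r^\circ\preceq QHQ\preceq hI$. Put $T^\circ=\operatorname{tr}N^\circ$. Then $|T-T^\circ|\le d\|N\|$. On the event $\mathcal E=\{T>C_2m\nu(N)\}$, it follows that $0<T/2\le T^\circ\le2T$.

*Step 2: restrict the scale.* Let $v^2=\sum_r(\operatorname{tr}R_r^\circ)^2$, and note that $|\operatorname{tr}R_r^\circ|\le\sqrt h$. We may assume $v>0$, since otherwise $\mathcal E$ is empty. We claim that on $\mathcal E$ and (A.2), outside a further event of probability $3e^{-4m}$,

$$
e^{-4m}v<T^\circ\le\sqrt{8m}\,v . \tag{A.3}
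$$

The upper bound fails with probability at most $e^{-4m}$, by Hoeffding's inequality. If $v\le e^{4m}\sqrt h$, the lower bound is automatic, because $T^\circ\ge T/2>\sqrt h$. Otherwise the Berry–Esseen theorem, with constant $0.8$, gives

$$
P(0<T^\circ\le e^{-4m}v)\le0.4e^{-4m}+1.6\sqrt h/v\le2e^{-4m}.
$$

*Step 3: apply Lemma A.3.* Work on the intersection of $\mathcal E$, (A.2) and (A.3). Let $\rho$ be the power of two with

$$
T^\circ/(1600m)<\rho\le T^\circ/(800m).
$$

Then $\rho>T/(3200m)\ge24\nu(N)\ge12\sqrt h$ and $T/\rho\ge400m$. The power series of the logarithm gives

$$
\log\det(I+N/\rho)=\sum_{j\ge1}\frac{(-1)^{j-1}\operatorname{tr}N^j}{j\rho^j}\ge\frac T\rho-1 .
$$

By Lemma A.2,

$$
\log\det(I+N^\circ/\rho)\ge400m-1-d\log2\ge16m .
$$

Also $\|N^\circ\|\le\rho/8$. By (A.3), $\rho$ belongs to a fixed set of at most $2+\log_2(e^{4m}\sqrt{8m})\le10m$ values. Apply Lemma A.3 to $N^\circ$ with $u=4m$, for each such value that is at least $12\sqrt h$. This gives

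$$
P(\mathcal E)\le(7+20m)e^{-4m}.
$$

The same bound holds for $-N$, and $(14+40m)e^{-4m}\le e^{-m}$ for $m\ge2$. ∎

## B Proof of Theorem 5.2

Let $T=\operatorname{tr}N$ and $\delta=T/k=\hat\beta-\beta$. Then $N=\widehat M+\delta I$ and $\operatorname{tr}\widehat M=0$. For coverage we condition on the matrices $R_r$ and apply Theorem 5.1.

**Part (a).** We have $\|N\|_F^2=\|\widehat M\|_F^2+T^2/k$. With probability at least $1-\alpha$,

$$
T^2\le C_1^2qm\big(\|\widehat M\|_F^2+T^2/k\big).
$$

The condition on $k$ turns this into $T^2\le2C_1^2qm\|\widehat M\|_F^2$, which is coverage. The length bound follows from $E\|\widehat M\|_F^2\le E\|N\|_F^2\le k^2\omega^2$.

**Part (b), coverage.** For $j\ge2$, binomial expansion gives

$$
|\operatorname{tr}N^j|\le k|\delta|^j+\{|\delta|+\nu(\widehat M)\}^j,
\qquad
|\operatorname{tr}\widehat M^j|\le(j-1)k|\delta|^j+\{|\delta|+\nu(N)\}^j .
$$

Take $j$th roots and use $\{(j-1)k\}^{1/j}\le2\sqrt k$. Since the two operator norms differ by at most $|\delta|$,

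$$
|\nu(N)-\nu(\widehat M)|\le3|T|/\sqrt k . \tag{B.1}
$$

With probability at least $1-\alpha$, therefore, $|T|\le C_2m\nu(\widehat M)+3C_2m|T|/\sqrt k$. The last term is at most $|T|/2$, which gives coverage.

**Part (b), length.** Rescale so that $\omega=1$. Since $E|T|\le\sqrt k$, by (B.1) it suffices to show $E\nu(N)\le C\sqrt k$.

Adding an independent centered Gaussian matrix to $N$ produces a matrix with independent standard normal entries. Jensen's inequality and the usual bound on the norm of that matrix (Davidson and Szarek, 2001) give $E\|N\|^{j}\le(C\sqrt k)^{j}$ for $j\le2k$.

For $j\ge\log k$ we have $|\operatorname{tr}N^j|^{1/j}\le e\|N\|$. So let $2\le j<\log k$. The Gaussian Poincaré inequality gives

$$
\operatorname{Var}(\operatorname{tr}N^j)\le j^2E\|N^{j-1}\|_F^2\le j^2k\,E\|N\|^{2j-2}.
$$

Write $N=\sum\gamma_rR_r$ with independent standard normal $\gamma_r$. For rank-one $R$ we have $\operatorname{tr}(RKRK')=\operatorname{tr}(RK)\operatorname{tr}(RK')$. Gaussian integration by parts and the Cauchy–Schwarz inequality then yield

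$$
|E\operatorname{tr}N^j|=\Big|\sum_{a+b=j-2}E\sum_r\operatorname{tr}(R_rN^a)\operatorname{tr}(R_rN^b)\Big|
\le\sum_{a+b=j-2}E\|N^a\|_F\|N^b\|_F\le jk\,E\|N\|^{j-2}.
$$

Hence $E(\operatorname{tr}N^j)^2\le(C_3^2k)^j$ for an absolute constant $C_3$. For every $t>0$,

$$
\max_j|\operatorname{tr}N^j|^{1/j}\le t+t\sum_j(\operatorname{tr}N^j)^2/t^{2j},
$$

where $j$ ranges over $2\le j<\log k$. Taking $t=2C_3\sqrt k$ and then expectations completes the proof. ∎

## C Proof of Theorem 5.3

Take $Z=0$ for the lower bounds. Let $G$ have independent standard normal entries, and let $P_b$ denote the distribution of the off-diagonal entries of $bX+\sigma G$. We use the identity $E|\mathrm{CI}|=\int P(b\in\mathrm{CI})\,db$ (Pratt, 1961).

### C.1 Part (a)

Let $\Lambda$ have rank at most $q\ell$, and write $\Lambda=R_1+\dots+R_\ell$ with each term of rank at most $q$. Let $\Gamma$ be the off-diagonal part of $X-\Lambda$. Consider the model with

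$$
\beta=b,\qquad \Xi=\sigma G+b\sum_{r\le\ell}\varepsilon_rR_r .
$$

This error distribution belongs to $\mathcal P_q$. With probability $2^{-\ell}\ge4\alpha$, all the signs are negative and $Y=b\Gamma+\sigma G$ off the diagonal. A valid interval must therefore contain $b$ with probability at least $3/4$ under this conditional distribution.

If $|b|\,\|\Gamma\|_F\le\sigma/2$, that distribution is within total variation distance $1/4$ of $P_0$. So $P_0(b\in\mathrm{CI})\ge1/2$ for all such $b$. Integrating gives $E_0|\mathrm{CI}|\ge\sigma/(2\|\Gamma\|_F)$. Now optimize over $\Lambda$. ∎

### C.2 Part (b)

If $X=0$, the claim follows from (a). Otherwise let $t=\sigma^2/\|X\|^2$, and let $\gamma\sim N(0,t)$ be independent of $G$. We first show that $\sigma G+\gamma X$ belongs to $\mathcal P_2$.

Take a full singular value decomposition $X=\sum s_ju_jv_j^T$, and put $U_{jl}=u_jv_l^T$. Let $\zeta_0,\dots,\zeta_n$ be independent and uniform on $\{\pm1,\pm\mathrm i\}$. The matrix

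$$
R=\operatorname{Re}\Big\{\zeta_0\Big(\sum_j\sqrt{s_j}\,\zeta_ju_j\Big)\Big(\sum_l\sqrt{s_l}\,\bar\zeta_lv_l\Big)^T\Big\}
$$

has rank at most two and takes finitely many values. The expectation of $\zeta_j\bar\zeta_l\bar\zeta_{j'}\zeta_{l'}$ is one if $(j,j')=(l,l')$ or $(j,l)=(j',l')$, and is zero otherwise. Also $E\zeta_0^2=0$. Writing $K^{\otimes2}=\operatorname{vec}(K)\operatorname{vec}(K)^T$, we obtain

$$
2E R^{\otimes2}=X^{\otimes2}+\sum_{j\ne l}s_js_lU_{jl}^{\otimes2}.
$$

The covariance of $\sigma G+\gamma X$ is therefore

$$
\sigma^2I+tX^{\otimes2}=2t\,ER^{\otimes2}+\sum_{j,l}\big(\sigma^2-ts_js_l\mathbf 1_{j\ne l}\big)U_{jl}^{\otimes2}.
$$

All coefficients are nonnegative. So this Gaussian matrix has the distribution of a finite sum of matrices of rank at most two with independent normal coefficients.

Let $\phi_t$ be the density of $\gamma$. Coverage under these errors means that, for every $\beta$,

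$$
1-\alpha\le\int\phi_t(b-\beta)\,P_b(\beta\in\mathrm{CI})\,db .
$$

Integrate over $|\beta|\le a$, and split the inner integral at $|b|=a+a'$. This gives

$$
2a(1-\alpha)\le\frac{2(a+a')}{\sqrt{2\pi t}}\sup_bE_b|\mathrm{CI}|+2aP(|\gamma|>a').
$$

Divide by $2a$, let $a\to\infty$, and then let $a'\to\infty$. We conclude that $\sup_bE_b|\mathrm{CI}|\ge(1-\alpha)\sqrt{2\pi t}\ge2\sigma/\|X\|$. ∎

### C.3 Part (c)

Fix an integer $g\ge1$. Let $\tau^2$ be the largest value of $\sum_{j>g}s_j(X_{S_1\times S_2})^2$ over partitions of the actors into $S_1$ and $S_2$. We first prove

$$
\Delta_{5g}\le2(g+1)\tau . \tag{C.1}
$$

Let $D_j$ be the sum of $\det(X_{\mathcal I\times\mathcal J})^2$ over disjoint sets $\mathcal I,\mathcal J$ of size $j$, with $D_0=1$. For a given partition, let $e_j$ be the sum of the squared $j\times j$ minors of $X_{S_1\times S_2}$.

By the Cauchy–Binet formula, $e_j$ is the $j$th elementary symmetric function of the squared singular values. Every set of $g+1$ indices contains one larger than $g$, so $e_{g+1}\le\tau^2e_g$. Over a uniformly random partition, $Ee_j=4^{-j}D_j$. Hence $D_{g+1}\le4\tau^2D_g$.

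Suppose $D_g>0$. For each invertible $X_{\mathcal I\times\mathcal J}$ of size $g$, put

$$
\mathrm{err}(\mathcal I,\mathcal J)=\sum_{\substack{i\ne j\\ i,j\notin\mathcal I\cup\mathcal J}}\big(x_{ij}-X_{i,\mathcal J}X_{\mathcal I\times\mathcal J}^{-1}X_{\mathcal I,j}\big)^2 .
$$

Each summand is the squared ratio of a bordered minor to $\det X_{\mathcal I\times\mathcal J}$. Therefore

$$
\sum\det(X_{\mathcal I\times\mathcal J})^2\,\mathrm{err}(\mathcal I,\mathcal J)\le(g+1)^2D_{g+1}.
$$

Some pair thus has $\mathrm{err}\le4(g+1)^2\tau^2$. Extend its rank-$g$ approximation by copying the $2g$ rows and $2g$ columns of $X$ indexed by $\mathcal I\cup\mathcal J$. The result has rank at most $5g$, which proves (C.1). If $D_g=0$, the same argument with the largest $j<g$ such that $D_j>0$ gives $\Delta_{5j}=0$.

Now let $k_0=\lceil36C_2^2m^2\rceil$, $g=k_0+1$ and $k_\alpha=5g$. We may assume $\Delta_{k_\alpha}>0$. Take the partition attaining $\tau$. Double centering is a perturbation of rank at most two, so $s_j(\tilde X)\ge s_{j+2}(X_{S_1\times S_2})$. It follows that

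$$
\tau^2\le\sum_{j\ge k_0}s_j(\tilde X)^2\le(\log n)\max_{j\ge k_0}j\,s_j(\tilde X)^2 .
$$

Choose $k$ to attain the maximum. Theorem 5.2(b), with $\omega\le\sigma/s_k(\tilde X)$, gives $\mathcal L_1\le Cm\sigma\sqrt{\log n}/\tau$. Combine this with (C.1). ∎

## D Proof of Proposition 5.4

The set $\{b:\|M-bI\|<\rho\}$ is an interval. On it, the eigenvalues of $\{I\pm(M-bI)/\rho\}^{-1}$ have positive real parts. The two determinants are therefore monotone in $b$, and $\mathrm{CI}_D(\rho)$ is an interval.

Condition on the shock matrices, and let $N_r$ be the partial sums of $N=\sum\varepsilon_rR_r$. Let $t$ be the first $r$ at which $\max_\pm\|N_{r-1}\pm R_r\|\ge\rho$, with $t=\infty$ if there is none. This time is predictable. Hence $\det(I\pm N_{\min(r,t-1)}/\rho)$ are positive martingales with mean one, and Markov's inequality gives

$$
P\{\beta\notin\mathrm{CI}_D(\rho)\}\le\alpha+P(t<\infty).
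$$

At time $t$, the partial sum reaches norm at least $\rho$ with conditional probability at least one half. By Lévy's maximal inequality,

$$
P(t<\infty)\le2P\big(\max_r\|N_r\|\ge\rho\big)\le4P(\|N\|\ge\rho).
$$

For the second claim, (A.1) gives $E(\operatorname{tr}N)^2\le E\|N\|_F^2\le kE\|N\|^2$. So $\operatorname{tr}N/k=o_p(\rho_n)$, and $\|\widehat M\|/\rho_n\to1$ in probability. With probability tending to one, the union includes the fixed value $\rho=(1+3\eta/2)\rho_n$. For this value $P(\|N\|\ge\rho)\to0$. ∎

**Length under independent normal entries.** Let the entries of $N$ be independent standard normal, and let $\rho=c\sqrt k$ with $c>2$. Bordenave, Chafaï and García-Zelada (2022) show that $\det(I-zN/\sqrt k)$ converges in distribution, locally uniformly on $|z|<1$, to

$$
\sqrt{1-z^2}\,\exp\Big(-\sum_{j\ge1}\gamma_jz^j/\sqrt j\Big),
$$

where the $\gamma_j$ are independent standard normal. At $b=\beta+y\rho/k$, factor $(1\mp y/k)^k$ out of the two determinants. Their logarithms are then $\mp y+\log\det(I\pm N/\rho)+o_p(1)$.

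The length of $\mathrm{CI}_D(\rho)$, divided by the standard deviation $k^{-1/2}$ of $\hat\beta$, therefore converges in distribution to $c\{2\log(2/\alpha)+V\}_+$. Here $V$ is normal with mean $-\log(1-c^{-2})$ and variance $-2\log(1-c^{-4})$. For $\alpha=0.05$ and $c\downarrow2$, the mean of this limit is about 15.3.

## E Proof of Corollary 6.1

In both designs $\Delta_{q\ell}\le\|X\|_F=O(n)$ with probability tending to one. In design (b), also $\|X\|\le3\sqrt n$. The lower bounds follow from Theorem 5.3. For the upper bounds, take $|S_1|=|S_2|=\lfloor n/2\rfloor$.

**Part (a).** Fix $k=\lceil2C_1^2qm\rceil$. Evaluate the first $k$ left singular functions of the centered kernel on $S_1$, and the first $k$ right singular functions on $S_2$. Center the columns, and call the resulting matrices $\Phi_1$ and $\Phi_2$.

By the law of large numbers, $\Phi_i^T\Phi_i/|S_i|\to I_k$. Likewise, $\Phi_1^T\tilde X\Phi_2/(|S_1||S_2|)$ converges in probability to a positive diagonal matrix. Hence $s_k(\tilde X)\ge cn$ with probability tending to one, for some $c>0$. Apply Theorem 5.2(a).

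**Part (b).** Take $k=\lfloor n/\{16(p+1)\}\rfloor$, and run Algorithm 1 with a fixed $B$ whose columns are orthogonal to $\mathbf 1$. Step 2 removes at most $pk+1$ dimensions, independently of $X$. For large $n$, $\tilde A$ is thus a standard Gaussian matrix with $k\le n/16$ columns in a space of dimension at least $n/4$.

Its smallest singular value exceeds $\sqrt n/5$ with probability tending to one (Davidson and Szarek, 2001). So $\omega\le5\sigma/\sqrt n$. Theorem 5.2(b) gives the rate $\sigma/n$ for $q=1$, and Theorem 5.2(a) gives the rate $\sigma/\sqrt n$ for $q\ge2$. ∎

## References

Armstrong, T., Weidner, M. and Zeleneev, A. (2022). Robust estimation and inference in panels with interactive fixed effects. arXiv:2210.06639.

Aronow, P., Samii, C. and Assenova, V. (2015). Cluster-robust variance estimation for dyadic data. *Political Analysis* 23.

Bai, J. (2009). Panel data models with interactive fixed effects. *Econometrica* 77.

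Bai, J., Choi, S. H. and Liao, Y. (2024). Standard errors for panel data models with unknown clusters. *Journal of Econometrics* 240.

Bordenave, C., Chafaï, D. and García-Zelada, D. (2022). Convergence of the spectral radius of a random matrix through its characteristic polynomial. *Probability Theory and Related Fields* 182.

Canen, N. and Sugiura, K. (2024). Inference in linear dyadic data models with network spillovers. *Political Analysis* 32.

Davezies, L., D'Haultfœuille, X. and Guyonvarch, Y. (2021). Empirical process results for exchangeable arrays. *Annals of Statistics* 49.

Davidson, K. and Szarek, S. (2001). Local operator theory, random matrices and Banach spaces. In *Handbook of the Geometry of Banach Spaces*, Vol. 1.

Deshpande, A., Rademacher, L., Vempala, S. and Wang, G. (2006). Matrix approximation and projective clustering via volume sampling. *Theory of Computing* 2.

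Efron, B. (1969). Student's t-test under symmetry conditions. *Journal of the American Statistical Association* 64.

Fafchamps, M. and Gubert, F. (2007). The formation of risk sharing networks. *Journal of Development Economics* 83.

Guo, W., Toulis, P. and Wang, Y. (2026). Finite-sample valid permutation inference under multi-way clustering. arXiv:2601.08610.

Hounyo, U., Lin, J. and Song, X. (2026). Robust inference for dyadic data with spatially dependent nodes. arXiv:2605.28349.

Ibragimov, R. and Müller, U. (2010). t-statistic based correlation and heterogeneity robust inference. *Journal of Business and Economic Statistics* 28.

Jochmans, K. (2026). Two-way clustering with non-exchangeable data. Working paper.

Ledoux, M. and Talagrand, M. (1991). *Probability in Banach Spaces*. Springer.

Lyons, R. (2013). Distance covariance in metric spaces. *Annals of Probability* 41.

Marcus, A., Spielman, D. and Srivastava, N. (2015). Interlacing families II: mixed characteristic polynomials and the Kadison–Singer problem. *Annals of Mathematics* 182.

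Marrs, F., Fosdick, B. and McCormick, T. (2023). Regression of exchangeable relational arrays. *Biometrika* 110.

Menzel, K. (2021). Bootstrap with cluster-dependence in two or more dimensions. *Econometrica* 89.

Pan, M., McCormick, T. and Fosdick, B. (2021). Inference for network regression models with community structure. arXiv:2106.04271.

Peres, A. (1996). Separability criterion for density matrices. *Physical Review Letters* 77.

Pratt, J. (1961). Length of confidence intervals. *Journal of the American Statistical Association* 56.

Terhal, B. and Horodecki, P. (2000). Schmidt number for density matrices. *Physical Review A* 61.

Vidal, G. and Tarrach, R. (1999). Robustness of entanglement. *Physical Review A* 59.

Waudby-Smith, I. and Ramdas, A. (2024). Estimating means of bounded random variables by betting. *Journal of the Royal Statistical Society B* 86.

Zhu, Y. (2019). How well can we learn large factor models without assuming strong factors? arXiv:1910.10382.
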